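\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\dist}{\mathrm{dist}}

\title{Seminodal solutions to an elliptic system\\ with mixed couplings of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

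\begin{document}
\maketitle

\begin{abstract}
We consider the system
$$-\Delta u_i+u_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in H^1(\rn),\qquad i=1,\ldots,\ell,$$
for $N\geq2$ and subcritical $p\in(1,2)$, when the components form at least two cooperative blocks which compete with each other.

We show that it has infinitely many fully nontrivial solutions in which each component is positive or sign-changing, as prescribed. No restriction is placed on the size of the couplings, and the energy of one of these solutions is bounded independently of the competitive ones. This removes two of the three hypotheses on $(\beta_{ij})$, and the restrictions on the dimension, from an existence theorem of Clapp and Soares.

We also show, for $p\neq\frac N{N-1}$, that their energy estimate does not extend to this generality: no fixed multiple of the sum of the ground state energies of the blocks is an upper bound.
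\end{abstract}

\section{Introduction}

This paper deals with the Schrödinger system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+u_i=\displaystyle\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H^1(\rn),\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
where $N\geq2$, $1<p<2$ and $(N-2)p<N$. If $N\geq4$ this is the whole subcritical range. Such systems describe standing waves in mixtures of condensates, whose species attract each other if $\beta_{ij}>0$ and repel each other if $\beta_{ij}<0$. Our only assumption on the couplings is the following one.
\begin{itemize}
\item[$(B_0)$] The matrix $(\beta_{ij})$ is symmetric with positive diagonal, and $\{1,\ldots,\ell\}$ is partitioned into $q\geq2$ blocks $I_1,\ldots,I_q$ such that $\beta_{ij}\geq0$ if $i,j$ lie in the same block and $\beta_{ij}\leq0$ otherwise. The graph on $\{1,\ldots,\ell\}$ whose edges are the pairs with $\beta_{ij}\neq0$ is connected.
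\end{itemize}
The last requirement just says that \eqref{eq:system} does not split into independent systems. The matrices $(\beta_{ij})_{i,j\in I_h}$ are the \emph{diagonal blocks}. We write $\bar u_h:=(u_i)_{i\in I_h}$, and $\|u\|$ for the norm in $H^1(\rn)^\ell$. A solution is \emph{fully nontrivial} if none of its components is zero. A component is called \emph{positive} if it is nonnegative and nontrivial. This is also what is obtained in \cite{CS,ACS}, and strict positivity is in general impossible; see Remark \ref{rem:sharp}.

The study of mixed couplings goes back to Lin and Wei \cite{LW}; see also \cite{ST,CP}. Clapp and Soares \cite[Theorem 1.1]{CS} looked for \emph{seminodal} solutions, with some blocks positive and the others sign-changing, under three hypotheses:
\begin{itemize}
\item[$(B_1)$] The matrix has the block structure above, and all entries outside the diagonal blocks are negative.
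\item[$(B_2)$] The graph on $I_h$ with edges $E_h:=\{\{i,j\}\subset I_h:i\neq j,\ \beta_{ij}>0\}$ is connected, for every $h$.
\item[$(B_3)$] For a certain constant $C_q$ and every block $I_h$ with more than one element,
$$\Big(\min_{E_h}\beta_{ij}\Big)\bigg[\frac{\min_k\max_{i\in I_k}\beta_{ii}}{\sum_{i,j\in I_h}\beta_{ij}}\bigg]^{\frac p{p-1}}>C_q\sum_{i\in I_h,\ j\notin I_h}|\beta_{ij}|.$$
\end{itemize}
For $q\geq2$, and $N=4$ or $N\geq6$, they found such a solution $u$, fully nontrivial and with nonradial sign-changing components. Let $\omega$ be the positive radial solution to $-\Delta\omega+\omega=\omega^{2p-1}$ in $H^1(\rn)$, and set
$$\mu_h:=\inf_{s\in\R^{I_h}\smallsetminus\{0\}}\bigg(\frac{|s|^2}{\big(\sum_{i,j\in I_h}\beta_{ij}|s_i|^p|s_j|^p\big)^{1/p}}\bigg)^{\frac p{p-1}}.$$
The estimate
\begin{equation}\label{eq:old}
\|u\|^2<\min_k\Big(a_k\mu_k+\sum_{h\neq k}b_h\mu_h\Big)\|\omega\|^2,
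\end{equation}
where $(a_h,b_h)$ is $(1,6)$ for positive blocks and $(12,12)$ for sign-changing ones, was proved in \cite{CS} for $q=2$. Angeles, Clapp and Saldaña \cite{ACS} extended it to every $q$, under the same hypotheses and in the same dimensions.

Condition $(B_3)$ asks that cooperation dominate competition. Like its precursor in \cite{CP}, it keeps the components of a minimizer from vanishing. One would like to know which parts of the theorem survive without it. We show that existence does, in every dimension $N\geq2$, and that the signs may be chosen component by component.

\begin{theorem}\label{thm:main1}
There are constants $C_*$ and $k_*$, depending only on $N$, $p$ and the diagonal blocks, with the following property. If $(B_0)$ holds, then for every $P\subset\{1,\ldots,\ell\}$ and every integer $k_0\geq k_*$ the system \eqref{eq:system} has a fully nontrivial solution $u$ such that
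\begin{itemize}
\item[$(a)$] $u_i$ is positive if $i\in P$, $u_i$ changes sign if $i\notin P$, and every $u_i$ is nonradial;
\item[$(b)$] $C_*^{-1}k_0^2\leq\|u\|^2\leq C_*k_0^4$.
\end{itemize}
In particular, there are infinitely many solutions satisfying $(a)$, and one of them has $\|u\|^2\leq C_*k_*^4$, whatever the competitive couplings are.
\end{theorem}

For $q\geq2$, $(B_1)$ implies $(B_0)$. So the existence statements of \cite{CS,ACS} hold without $(B_2)$ and $(B_3)$, and also for $N=5$ and, if $p<2$, for $N=2,3$.

Like \eqref{eq:old}, our energy bound involves only the diagonal blocks. It is not explicit, and it does not improve the constants in \eqref{eq:old} when $(B_3)$ holds. The second result shows that in general it cannot be replaced by \eqref{eq:old}, even with larger constants.

\begin{theorem}\label{thm:main2}
Let $p\neq\frac N{N-1}$. For every $E>0$ there is a $5\times5$ matrix satisfying $(B_1)$ and $(B_2)$, with $q=2$ and $\mu_1,\mu_2\leq2$, such that $\|u\|^2>E$ for every solution $u$ to \eqref{eq:system} whose components are all positive.
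\end{theorem}

We do not know whether this is also true for the remaining exponent $p=\frac N{N-1}$.

The solutions in Theorem \ref{thm:main1} are sums of many distant peaks. Each peak carries all components of one block, so no component is lost. Two peaks at distance $d$ attract with a force of about $\e^{-d}$ if they belong to the same block, and repel with a force of about $|\beta_{ij}|\e^{-pd}$ otherwise. We balance these forces on two concentric polygons joined by spokes. Configurations of this kind are due to Musso, Pacard and Wei \cite{MPW}, for a single equation. Esposito, Figueroa, Pistoia and Vaira \cite{EFPV} used them for two components with a large, superlinear and nonvariational competitive coupling, and asked about mixed couplings. Taking the number of peaks as a large parameter is an idea of Wei and Yan \cite{WY}.

Two difficulties arise here. First, the ground states of a block may be degenerate. So we determine all unknowns at once by Schauder's theorem, and never need uniqueness. Second, the coupling is sublinear and produces dead cores; see \cite{TVY}, and \cite{GZ}, where Guo and Zhang carry out a different reduction for two components in the presence of potentials. We do not expand the repulsive force. We obtain its direction from the conservation of momentum and angular momentum, and we only need its size up to powers of $d$. Theorem \ref{thm:main2} rests on the converse fact that, for suitable couplings, a bounded number of peaks cannot be balanced at arbitrarily large distances.

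Section \ref{sec:peak} treats a single peak and Section \ref{sec:config} describes the configuration. The forces are computed in Section \ref{sec:forces}. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Sections \ref{sec:existence} and \ref{sec:two}.

\section{The profile of a single peak}\label{sec:peak}

We write $\B_r(x)$ for a ball, $\omega_a:=\omega(\,\cdot-a)$, and $f\asymp g$ if $f/g$ lies between two positive constants. We use the following facts; see \cite{GNN,K,CGNT}.
\begin{itemize}
\item $\omega(x)\asymp(1+|x|)^{-\frac{N-1}2}\e^{-|x|}$, and $\omega'/\omega\to-1$ at infinity.
\item The first two eigenvalues of $-\Delta v+v=\lambda\omega^{2p-2}v$ in $H^1(\rn)$ are $1$ and $2p-1$. Their eigenspaces are spanned by $\omega$ and by $\partial_1\omega,\ldots,\partial_N\omega$, respectively.
\end{itemize}
Let $G$ be the fundamental solution of $-\Delta+1$. The convolution of $G+|\nabla G|$ with $\e^{-s|x|}$ is $O(\e^{-s|x|})$ if $0\leq s<1$ and $O(\omega)$ if $s>1$.

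Until the end of Section \ref{sec:existence} we assume $(B_0)$, and $c,C$ are positive constants depending only on $N$, $p$ and the diagonal blocks. Splitting each block into the connected components of its graph preserves $(B_0)$. So we may and do assume $(B_2)$.

We regard $\R^{I_h}$ as a subspace of $\R^\ell$. For $i\in I_h$ set
$$A_i(u):=\sum_{j\notin I_h}|\beta_{ij}||u_j|^p,\qquad R_i(u):=A_i(u)|u_i|^{p-2}u_i,$$
$$g_i(u):=\sum_{j\in I_h}\beta_{ij}|u_j|^p\cdot\begin{cases}|u_i|^{p-1}&\text{if }i\in P,\\|u_i|^{p-2}u_i&\text{if }i\notin P.\end{cases}$$
We shall solve
\begin{equation}\label{eq:mod}
-\Delta u+u+R(u)=g(u),\qquad u\in H^1(\rn)^\ell.
\end{equation}
Testing with $\min\{u_i,0\}$ shows that $u_i\geq0$ for $i\in P$. So every solution to \eqref{eq:mod} solves \eqref{eq:system}. Let $\sS:\R^\ell\to\R^\ell$ reverse the sign of the coordinates $i\notin P$. It commutes with $g$.

The function $t\omega$, with $t\in\R^{I_h}$, solves \eqref{eq:mod} if $t=g(t)$. The next lemma puts perturbations of this equation in fixed point form.

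\begin{lemma}\label{lem:alg}
There exist $\alpha_0>0$, a compact cube $K_h\subset(0,\infty)^{I_h}$ and a continuous map $\cT_h:K_h\times\{\alpha\in\R^{I_h}:|\alpha|\leq\alpha_0\}\to K_h$ such that $\cT_h(t,\alpha)=t$ implies $t+\alpha=g(t)$.
\end{lemma}

\begin{proof}
In this proof $|\cdot|$ is the maximum norm. As $|g(t)|\asymp|t|^{2p-1}$ on $[0,\infty)^{I_h}$, there are $0<r_-<r_+$ such that $|g(t)|\leq r_-/2$ if $|t|=r_-$, and $|g(t)|\geq2r_+$ if $|t|=r_+$. Let $\pi$ be the projection onto $[r_-,r_+]$. For $\alpha_0<r_-/2$ and $t\in[0,r_+]^{I_h}$ define
$$v_i:=\max\{\alpha_0,\,g_i(t)-\alpha_i\},\qquad\cT_h(t,\alpha):=\pi\Big(\frac{|t|^2}{|v|}\Big)\frac v{|v|}.$$
This map takes values in a cube $K_h=[c\alpha_0,r_+]^{I_h}$.

At a fixed point, $t=sv$ with $s>0$ and $|t|=\pi(s|t|)$. If $|t|=r_-$ then $s>1$, and if $|t|=r_+$ then $s<1$. Both are impossible, so $s=1$ and $t=v$. Hence $2t_i\geq g_i(t)\geq\beta_{ij}t_j^pt_i^{p-1}$, that is, $2t_i^{2-p}\geq\beta_{ij}t_j^p$. Since $p<2$ and $|t|\geq r_-$, $(B_2)$ gives a positive lower bound for all $t_i$ which is independent of $\alpha_0$. We take $\alpha_0$ below this bound. Then $t_i=g_i(t)-\alpha_i$ for every $i$.
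\end{proof}

For $t\in\sS K_h$ we put $\cT_h(t,\alpha):=\sS\cT_h(\sS t,\sS\alpha)$. For $t\in K_h\cup\sS K_h$ let $M_t$ be the derivative of $g:\R^{I_h}\to\R^{I_h}$ at $t$. It is symmetric, and $M_tt=(2p-1)g(t)$. If $0<s\leq\omega(0)$ and $|v|\leq1$, the remainder $Q:=g(st+v)-g(st)-s^{2p-2}M_tv$ satisfies
\begin{equation}\label{eq:taylor}
|Q|\leq C|v|^p,\qquad s|Q|\leq C\big(s^{2p-2}|v|^2+|v|^{2p}\big).
\end{equation}
Indeed, by homogeneity, $|Q|\leq Cs^{2p-3}|v|^2$ if $|v|\leq cs$, and $|Q|\leq C|v|^{2p-1}$ otherwise. Set $\sigma:=\frac{p-1}2$.

\begin{lemma}\label{lem:linear}
There are $\alpha_1\in(0,\alpha_0]$ and, for each $t\in K_h\cup\sS K_h$, an $O(N)$-equivariant linear map $f\mapsto(\vp,\alpha,\lambda)$, continuous in $t$, which assigns to every bounded continuous $f:\rn\to\R^{I_h}$ a function $\vp:\rn\to\R^{I_h}$ and vectors $\alpha\in\R^{I_h}$, $\lambda\in\rn$, such that
\begin{equation}\label{eq:linest}
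|\alpha|+|\lambda|+\sup\e^{\sigma|x|}(|\vp|+|\nabla\vp|)\leq C\sup\e^{-\sigma|x|}|f|
\end{equation}
and, whenever $|t-g(t)|\leq\alpha_1$,
\begin{equation}\label{eq:lin}
-\Delta\vp+\vp=\omega^{2p-2}\big[M_t(\vp+f)+\alpha\omega+(\lambda\cdot\nabla\omega)t\big].
\end{equation}
\end{lemma}

\begin{proof}
Conjugating by $\sS$, we may assume that $t\in K_h$. If $t=g(t)$, then $M_t$ is an irreducible nonnegative matrix with positive eigenvector $t$. By the Perron--Frobenius theorem, $2p-1$ is its largest eigenvalue and it is simple. Let $H_t$ be the orthogonal complement in $H^1(\rn,\R^{I_h})$ of the functions $\alpha\omega+(\lambda\cdot\nabla\omega)t$. Expanding in eigenfunctions we get
$$\|\vp\|^2-\int\omega^{2p-2}M_t\vp\cdot\vp\geq c\|\vp\|^2\qquad\text{for }\vp\in H_t.$$
By compactness this persists if $|t-g(t)|\leq2\alpha_1$ with $\alpha_1$ small. For such $t$, the Lax--Milgram theorem gives a unique solution $(\vp,\alpha,\lambda)$ to \eqref{eq:lin} with $\vp\in H_t$. By elliptic regularity, $|\alpha|+|\lambda|+|\vp|_\infty$ is bounded by the right-hand side of \eqref{eq:linest}. Since $2p-2\geq2\sigma$, convolving \eqref{eq:lin} with $G$ and $\nabla G$ yields \eqref{eq:linest}. Finally, we multiply $(\vp,\alpha,\lambda)$ by a continuous cut-off function of $|t-g(t)|$, equal to $1$ on $[0,\alpha_1]$ and to $0$ on $[2\alpha_1,\infty)$.
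\end{proof}

\section{The configuration of peaks}\label{sec:config}

Let $\eps>0$ be small and let $k_0\geq k_*$, with $k_*$ large depending on $\eps$. Neither $\eps$ nor $k_*$ will depend on the competitive couplings.

\paragraph{The discrete parameters.}
For $h\neq h'$ set $\kappa(h,h'):=\max_{I_h\times I_{h'}}|\beta_{ij}|$. The pairs with $\kappa(h,h')>0$ form a connected graph on the set of blocks. Let $\Lambda$ be the maximum of $|\log\kappa|$ over its edges, and let $h_0$ be an endpoint of an edge where it is attained. There is a walk $h_0,h_1,\ldots,h_m$ in this graph, with $4\leq m\leq4q$, such that every block occurs at least twice among $h_1,\ldots,h_m$, and
$$S:=\sum_{j=1}^m\log\kappa_j\quad\text{satisfies}\quad|S|\geq\Lambda,\qquad\text{where }\kappa_j:=\kappa(h_{j-1},h_j).$$
Indeed, go twice around a spanning tree. If $|S|<\Lambda$, append a return trip along the extremal edge. This changes $S$ by $\pm2\Lambda$.

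Choose $k\in\{k_0,k_0^2\}$ so as to maximize the absolute value of
$$\Sigma:=\tfrac1p\big(S-(m-p)\log k\big).$$
Comparing the two choices we get $(m-p)\log k_0\leq2p|\Sigma|$ and $|S|\leq3p|\Sigma|$. Hence $\log k+\Lambda\leq10|\Sigma|$. Set $\vartheta:=\pi/k\leq\eps$, and choose $n\in\mathbb N$ so that
$$\theta:=n\sin\vartheta-\big(\tfrac mp-1\big)\quad\text{has the sign of }\Sigma,\qquad\eps\leq|\theta|\leq2\eps.$$
Note that $n\asymp k$.

\paragraph{The continuous parameters.}
Let $\Xi$ be the box of all $\xi=(L,s_1,\ldots,s_{m-1},s_1',\ldots,s_n',\gamma_0,\ldots,\gamma_m)$ with $L\in[\frac\Sigma{2\theta},\frac{2\Sigma}\theta]$ and all other coordinates in $[-1,1]$. In this box $|\Sigma|\leq4\eps L$, so
\begin{equation}\label{eq:scale}
\log k+\Lambda\leq40\,\eps L.
\end{equation}
In particular, $L\to\infty$ as $k_0\to\infty$, uniformly in the competitive couplings. With $s_m:=0$, define
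$$d_j:=\tfrac1p\big(L+\log\kappa_j+s_j\sqrt L\big)\quad(1\leq j\leq m),\qquad l_j:=L+\log k+s_j'\sqrt L\quad(1\leq j\leq n),$$
\begin{equation}\label{eq:d0}
d_0:=\sum_{j=1}^md_j-\sin\vartheta\sum_{j=1}^nl_j=L+(\Sigma-\theta L)+O(\eps^2L).
\end{equation}
Write $\rn=\mathbb C\times\R^{N-2}$, $\bn:=\e^{\mathrm i\vartheta}$ and $\be:=\mathrm i\e^{\mathrm i\vartheta}$. Consider the following points of $\mathbb C$:
\begin{align*}
&x_0:=d_0/\sin\vartheta,&&x_j:=x_{j-1}+l_j\quad(1\leq j\leq n),&&y:=x_0+d_0\be+\gamma_0\bn,\\
&z_0:=x_n,&&z_j:=z_{j-1}+d_j\be+\gamma_j\bn\quad(1\leq j\leq m).
\end{align*}
The $x_j$ are real. By the choice of $x_0$ and $d_0$, the points $y$ and $z_m$ lie on the line $\R\bn$. Let $\Gamma$ be the group generated by $O(N-2)$ and the reflections of $\mathbb C$ in $\R$ and in $\R\bn$. Let $X$ be the union of the $\Gamma$-orbits of all these points. Then $\#X\asymp k^2$.

The $\Gamma$-images of the segments $x_0y$ and $x_{j-1}x_j$ are called \emph{cables}, those of $z_{j-1}z_j$ are called \emph{struts}, and both are called \emph{bonds}. Thus an inner polygon of cables is joined by $k$ spokes of cables to an outer polygon of struts. We put $\be_{ab}:=\frac{b-a}{|b-a|}$.

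The orbits of $y$ and of the $x_j$ are assigned to the block $h_0$, and the orbit of $z_j$ to the block $h_j$. Let $X_h$ be the set of points assigned to $h$. For each $h$ we mark one orbit $\Gamma z_j$ with $j\geq1$ and $h_j=h$. For $a\in X_h$ we set $K_a:=\sS K_h$ if $a$ is marked, and $K_a:=K_h$ otherwise. Every $X_h$ has marked and unmarked points, and the endpoints of cables are unmarked.

\paragraph{Conventions.}
Set $\tau:=\e^{-L/2}$. We write $f\lesssim g$ if $|f|\leq\e^{C\eps L}g$. By \eqref{eq:scale}, $\#X$, $|\beta_{ij}|$, $\kappa_j^{-1}$ and fixed powers of $L$ are all $\lesssim1$. We write $f=O(\tau^{s+})$ if $|f|\leq\tau^{s+\delta}$ for some $\delta>0$ \emph{independent of $\eps$}, of $k_0$ and of the competitive couplings. The value of $\delta$ may decrease from line to line. As only finitely many values occur, $\eps$ can be fixed so small that the factors $\e^{C\eps L}$ are absorbed in these terms.

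\paragraph{Geometry.}
Cables have length $(1+O(\eps))L$ and struts have length $(1+O(\eps))L/p$. The polygons turn by $O(\eps)$ at each point. The spokes meet them at angles $\frac\pi2+O(\eps)$, and are at least $2d_0$ apart. So two points of $X$ not joined by a bond are at distance at least
$$\Big(\min\big\{2/p,\ \sqrt{1+p^{-2}}\big\}-C\eps\Big)L\geq(1+c)L,$$
and a strut is at distance at least $(\frac1p-C\eps)L$ from all points of $X$ and all bonds that it does not meet. In particular, two points of the same $X_h$ are at least $(1-C\eps)L$ apart.

For a strut $ab$, let $\Omega_{ab}^s$ be the open $s\eta L$-neighborhood of the segment $\{x\in[a,b]:|x-a|,|x-b|\leq L/2\}$. As $1<p<2$, we may fix $\eta=\eta(p)>0$ so that the sets $\Omega^3_{ab}$ are pairwise disjoint and, for $x\in\Omega^3_{ab}$,
\begin{equation}\label{eq:geo1}
(x-a)\cdot\be_{ab}\geq\eta L,\qquad\min\{|x-a|,|x-b|\}\leq(\tfrac12-\eta)L,\qquad\dist(x,X\smallsetminus\{a,b\})\geq(\tfrac12+\eta)L.
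\end{equation}
Since a thin ellipsoid is close to the segment between its foci, there is $\delta_0=\delta_0(p)>0$ such that, for $a\neq b$ in $X$,
\begin{equation}\label{eq:geo2}
\max\big\{2|x-a|,\ 2|x-b|,\ p|x-a|+p|x-b|\big\}\leq(1+\delta_0)L\quad\Longrightarrow\quad ab\text{ is a strut and }x\in\Omega^1_{ab}.
\end{equation}
Let $\Omega_h^s$ be the union of the $\Omega^s_{ab}$ with $a\in X_h$. Set $r_h:=\dist(\cdot,X_h)$ and $r_h':=\dist(\cdot,X\smallsetminus X_h)$.

\paragraph{The ansatz.}
Let $\rho:=\tau^{1-\sigma/2}$. Our unknowns are $\xi\in\Xi$, vectors $t_a\in K_a$ which are constant on $\Gamma$-orbits, and a continuous $\Gamma$-invariant function $\psi:\rn\to[-\rho,\rho]^\ell$. For $a\in X_h$ apply Lemma \ref{lem:linear} to $t_a$ and $f=\bar\psi_h(\cdot+a)$, and call the result $(\vp_a(\cdot+a),\alpha_a,\lambda_a)$. Then $|\alpha_a|\leq C\rho\leq\alpha_1$. Set
$$u:=\sum_{a\in X}(t_a\omega_a+\vp_a)+\psi,\qquad\bar\cE_h:=g(\bar u_h)-\sum_{a\in X_h}\omega_a^{2p-2}\big[g(t_a)\omega_a+M_{t_a}(\vp_a+\bar\psi_h)\big].$$
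Let $\pi_\rho$ be the projection onto $[-\rho,\rho]^\ell$. We call $(\psi,(t_a),\xi)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\psi=\pi_\rho\big(G*(\cE-R(u))\big)\qquad\text{and}\qquad t_a+\alpha_a=g(t_a)\quad\text{for every }a\in X.
\end{equation}

\section{The forces between the peaks}\label{sec:forces}

In this section $(\psi,(t_a),\xi)$ is admissible. We write $A_i$ and $R_i$ for $A_i(u)$ and $R_i(u)$.

\begin{lemma}\label{lem:size}
We have $-\Delta\psi+\psi=\cE-R$ and, hence,
\begin{equation}\label{eq:proj}
-\Delta u+u+R-g(u)=\sum_{a\in X}\omega_a^{2p-2}(\lambda_a\cdot\nabla\omega_a)\,t_a.
\end{equation}
Moreover,
\begin{itemize}
\item[$(i)$] $\cE$, $\alpha_a$, $\lambda_a$, $\vp_a$ and $\nabla\vp_a$ are $O(\tau^{1+})$;
\item[$(ii)$] $|\bar u_h|\leq C\sum_{a\in X_h}\omega_a+O(\tau^{1+})$;
\item[$(iii)$] $\bar\psi_h$, $\nabla\bar\psi_h$ and $\bar R_h$ are $\lesssim\tau$ in $\rn$, and are $O(\tau^{1+})$ outside $\Omega_h^2$;
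\item[$(iv)$] for fixed $\delta>0$, if $a\in X_h$ and $|x-a|\leq(1-\delta)L/2$, then $\bar u_h-t_a\omega_a$ and its gradient are $o(\omega_a)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textsc{Step 1.} \emph{The estimate for $\cE$.}
Let $a$ be a point of $X_h$ nearest to $x$. For the other $b\in X_h$ we have, at $x$,
$$\omega_b\lesssim\tau,\qquad\vp_b\lesssim\rho\tau^\sigma,\qquad\omega_a^{2p-2}\omega_b\leq C(\omega_a\omega_b)^{p-1}\omega_b^{2-p}\lesssim\tau^p.$$
So $\bar u_h-t_a\omega_a\lesssim\rho$, and \eqref{eq:taylor} gives $\bar\cE_h\lesssim\rho^p+\tau^p+\rho\tau^\sigma+\rho\tau^{2p-2}=O(\tau^{1+})$.

\textsc{Step 2.} \emph{The estimate for $\psi$.}
Set
$$\nu_h:=\min\{\e^{-r_h},\ \e^{-pr_h'-(p-1)r_h}\},\qquad\Theta_h:=\tau^{1+\delta}+\tau\,\e^{-\frac12\dist(\cdot,\Omega_h^1)}.$$
We have $\nu_h^2\leq\e^{-p(r_h+r_h')}\lesssim\tau^2$. If $\nu_h(x)\geq\tau^{1+\delta_0}$, then \eqref{eq:geo2} shows that $x\in\Omega_h^1$. Hence $\nu_h\lesssim\Theta_h$.

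Let $i\in I_h$ and $w:=u-\psi$. By Young's inequality, $\rho\,\e^{-\sigma r}\leq\e^{-r}+\rho^{1/(1-\sigma)}$. So $w_i\lesssim\e^{-r_h}+\tau^{1+\delta}$. Also $A_i\lesssim\e^{-pr_h'}+\rho^p$. Distinguishing whether $\e^{-r_h}\leq\tau^{1+\delta}$ or not, we obtain
$$|\cE_i|+\min\{|w_i|,\ A_i|w_i|^{p-1}\}\lesssim\Theta_h.$$
Since $\log\Theta_h$ is $\frac12$-Lipschitz, $G*\Theta_h\asymp\Theta_h$. So there is a function $\Psi=\e^{C\eps L}G*\Theta_h$ such that both $\Psi$ and $-\Delta\Psi+\Psi$ exceed the left-hand side above, and $\Psi<\rho$.

Let $v:=G*(\cE_i-R_i)$. Where $v>\Psi$ we have $\psi_i>\Psi$. If $|w_i|\leq\Psi$ at such a point, then $u_i>0$ and $R_i\geq0$. Otherwise the minimum above is $A_i|w_i|^{p-1}$, and $R_i\geq-A_i|w_i|^{p-1}$ because $u_i>w_i$. In both cases $(-\Delta+1)(v-\Psi)\leq0$. As $v-\Psi$ is bounded, the maximum principle gives $v\leq\Psi$. Similarly, $v\geq-\Psi$.

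Thus the projection in \eqref{eq:adm} is inactive, and $\bar\psi_h\lesssim\Theta_h$. Equation \eqref{eq:proj} follows from \eqref{eq:lin} and \eqref{eq:adm}, and $u\in C^2$ by elliptic regularity. As $\dist(X,\Omega_h^2)\geq\eta L$, \eqref{eq:linest} completes the proof of $(i)$. We also get $(iv)$, except for the gradient. By Kato's inequality and $R_iu_i\geq0$,
$$(-\Delta+1)|u_i|\leq C\sum_{a\in X_h}\omega_a^{2p-1}+O(\tau^{1+}),$$
which gives $(ii)$.

\textsc{Step 3.} \emph{The estimate for $R$.}
Fix $x$ with $u_i(x)\neq0$. By \eqref{eq:proj} and $(ii)$, $|u_i|+|\Delta u_i-R_i|\leq M$ in $\B_1(x)$, for some $M\lesssim\e^{-r_h(x)}+\tau^{1+\delta}$. The function $|u_i|-M|\cdot-x|^2$ attains its maximum over this ball at an interior point $x'$. There $|u_i(x')|\geq|u_i(x)|$ and $\Delta|u_i|(x')\leq2NM$. Therefore
$$A_i(x')|u_i(x)|^{p-1}\leq(2N+1)M.$$
Let $j\in I_{h'}$ with $h'\neq h$. If $r_{h'}(x)\leq\frac L{p+1}$, then $|u_j(x)|\leq C|u_j(x')|$ by $(iv)$. Otherwise $|u_j(x)|^p=O(\tau^{1+})$. Hence $A_i(x)\leq CA_i(x')+O(\tau^{1+})$, and so $R_i\lesssim\e^{-r_h}+\tau^{1+\delta}$. Where $\e^{-r_h}\geq\tau^{1+\delta}$, $(ii)$ also gives $R_i\lesssim\e^{-pr_h'-(p-1)r_h}+\tau^p$. Thus $R_i\lesssim\Theta_h$.

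Finally, $\nabla\psi_i=\nabla G*(\cE_i-R_i)\lesssim\Theta_h$. This completes the proof of $(iii)$ and $(iv)$.
\end{proof}

The forces will be of size about $\tau^2$. So $\psi$ is too large to be neglected in the sets $\Omega^2_{ab}$. We show next that the competition is negligible everywhere else. For $i,j$ in different blocks set $W_{ij}:=|\beta_{ij}||u_i|^p|u_j|^p$, and let $W:=\frac1{2p}\sum W_{ij}$, the sum being over ordered pairs. Then $R_iu_i=\sum_jW_{ij}$ and $\nabla W=\sum_iR_i\nabla u_i$.

\begin{lemma}\label{lem:local}
If $i\in I_h$, $j\in I_{h'}$ and $h\neq h'$, then $W_{ij}=O(\tau^{2+})$ outside $\Omega_h^2\cap\Omega_{h'}^2$. If $a\in X_h$, then $|\bar R_h|\omega_a=O(\tau^{2+})$ outside $\bigcup_b\Omega^2_{ab}$.
\end{lemma}

\begin{proof}
Fix $\delta$ so that $|\bar R_h|\leq\tau^{1+2\delta}$ outside $\Omega_h^2$, for every $h$. Suppose that $x\notin\Omega_h^2$. As $W_{ij}\leq|R_i||u_i|$, the first claim holds if $r_h\geq(1-\delta)L/2$. If not, by \eqref{eq:geo1}, $x$ lies in none of the sets $\Omega^2_{ab}$. Then the same argument allows us to assume $r_{h'}<L/2$ as well. Now \eqref{eq:geo2} gives $W_{ij}\lesssim\e^{-p(r_h+r_{h'})}\leq\tau^{2+2\delta_0}$.

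For the second claim, if $|x-a|\leq(1-\delta)L/2$, then $|R_i|\omega_a\leq CR_iu_i$ and the first claim applies. Otherwise, either $|\bar R_h|\leq\tau^{1+2\delta}$, or $x\in\Omega_h^2$ and $|x-a|\geq(\frac12+\eta)L$. In both cases we are done.
\end{proof}

Let $ab$ be a strut, with $a\in X_h$ and $b\in X_{h'}$. Take a cut-off function $\chi$, supported in $\Omega^3_{ab}$ and equal to $1$ on $\Omega^2_{ab}$, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq1$. Define
$$\bF_a:=\int\chi\,(\bar R_h\cdot t_a)\nabla\omega_a,\qquad\bF_b:=\int\chi\,(\bar R_{h'}\cdot t_b)\nabla\omega_b.$$

\begin{lemma}\label{lem:strut}
There is $F>0$ such that $\bF_a=-F\be_{ab}+O(\tau^{2+})$, \ $\bF_b=F\be_{ab}+O(\tau^{2+})$, and
$$\log F=\log\kappa(h,h')-p|a-b|+O(\log L).$$
\end{lemma}

\begin{proof}
Let $Y$ be a constant unit vector field or the generator of a plane rotation about $a$, and write $\partial_Y:=Y\cdot\nabla$. Since $DY$ is skew-symmetric,
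$$(\Delta\psi_i-\psi_i)\,\partial_Y\psi_i=\mathrm{div}\Big(\partial_Y\psi_i\,\nabla\psi_i-\tfrac12\big(|\nabla\psi_i|^2+\psi_i^2\big)Y\Big).$$
We have $R_i=\Delta\psi_i-\psi_i+O(\tau^{1+})$, and $\psi$ and $\nabla\psi$ are $O(\tau^{1+})$ where $\nabla\chi\neq0$. Hence $\int\chi R_i\,\partial_Y\psi_i=O(\tau^{2+})$.

In $\Omega^3_{ab}$ we have $\nabla\bar u_h=\nabla(t_a\omega_a+\bar\psi_h)+O(\tau^{1+})$. Also, $\partial_Y\omega_a=Y(a)\cdot\nabla\omega_a$ because $\omega$ is radial. It follows that
\begin{equation}\label{eq:Fa}
\int\chi\,\bar R_h\cdot\partial_Y\bar u_h=\bF_a\cdot Y(a)+O(\tau^{2+}),
\end{equation}
and likewise for $b$. For the remaining blocks, $R_i$ and $\nabla u_i$ are $O(\tau^{1+})$ in $\Omega^3_{ab}$. Adding up and using Lemma \ref{lem:local}, we get
$$\bF_a\cdot Y(a)+\bF_b\cdot Y(b)=\int\chi\,\partial_YW+O(\tau^{2+})=-\int W\,\partial_Y\chi+O(\tau^{2+})=O(\tau^{2+}).$$
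Up to errors $O(\tau^{2+})$, the constant fields give $\bF_a=-\bF_b$, and the rotations show that $\bF_b$ is parallel to $\be_{ab}$.

It remains to estimate $F:=-\bF_a\cdot\be_{ab}$. Let $\partial:=\be_{ab}\cdot\nabla$, and let $\zeta$ be a smooth function of $(x-\frac{a+b}2)\cdot\be_{ab}$ which decreases from $1$ to $0$ on $[-1,1]$. From \eqref{eq:Fa}, the formula for $\nabla W$ and an integration by parts,
$$F=\int\chi\Big[-\zeta\,\bar R_h\cdot\partial\bar u_h+(1-\zeta)\,\bar R_{h'}\cdot\partial\bar u_{h'}-W\partial\zeta\Big]+O(\tau^{2+}).$$
By \eqref{eq:geo1} and Lemma \ref{lem:size}$(iv)$, $-\partial u_i/u_i\asymp1$ for $i\in I_h$ where $\chi\zeta\neq0$, and $\partial u_j/u_j\asymp1$ for $j\in I_{h'}$ where $\chi(1-\zeta)\neq0$. So $F$ lies between $c\int\chi W$ and $C\int\chi W$, up to $O(\tau^{2+})$.

Set $D:=\kappa(h,h')\e^{-p|a-b|}$, and note that $\tau^2\lesssim D$. In the unit ball about $\frac{a+b}2$ we have $W\geq cL^{-p(N-1)}D$. In $\Omega^3_{ab}$, for $i\in I_h$ and $j\in I_{h'}$, Lemma \ref{lem:size}$(ii)$ gives $|u_i|\leq C\omega_a+\tau^{1+\delta}$ and $|u_j|\leq C\omega_b+\tau^{1+\delta}$. If $\omega_a,\omega_b\geq\tau^{1+\delta}$, then $W_{ij}\leq CD$. Otherwise $W_{ij}\leq\min\{R_iu_i,R_ju_j\}=O(\tau^{2+})$. Hence $L^{-C}D\leq F\leq L^CD$.
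\end{proof}

\begin{proposition}\label{prop:forces}
Set $\mathbf f_a:=\lambda_a|t_a|^2\int\omega^{2p-2}(\partial_1\omega)^2$. There are $\Gamma$-invariant numbers $F_{ab}=F_{ba}>0$, one for each bond, such that
$$\mathbf f_a=\sum_{ab\text{ cable}}F_{ab}\,\be_{ab}-\sum_{ab\text{ strut}}F_{ab}\,\be_{ab}+O(\tau^{2+})\qquad\text{for every }a\in X.$$
For a cable, $\log F_{ab}=-|a-b|+O(\log L)$. For a strut, $F_{ab}$ is as in \emph{Lemma \ref{lem:strut}}.
\end{proposition}

\begin{proof}
Let $a\in X_h$, and let $b$ run over $X_h\smallsetminus\{a\}$. We multiply \eqref{eq:proj} by $t_a\nabla\omega_a$ and integrate. Outside $\B_{2L}(a)$ the integral of $\omega_a$ is $\lesssim\tau^4$, so it suffices to bound the error terms pointwise.

As $\int\omega_b^{2p-1}\omega_a\lesssim\tau^2$ and $\lambda_b=O(\tau^{1+})$, the right-hand side gives $\mathbf f_a+O(\tau^{2+})$. By Lemmas \ref{lem:local} and \ref{lem:strut}, the term $R$ gives the sum over the struts.

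Put $v_a:=\bar u_h-t_a\omega_a$. We have $(-\Delta+1)\nabla\omega_a=(2p-1)\omega_a^{2p-2}\nabla\omega_a$ and $\int\omega_a^{2p-1}\nabla\omega_a=0$. Furthermore, $(2p-1)t_a=M_{t_a}t_a+O(\tau^{1+})$ and $\int\omega_a^{2p-1}|v_a|\lesssim\tau$. So the remaining terms give
$$-\int\Big[\Big(\mathcal Q+\sum_bg(t_b)\omega_b^{2p-1}\Big)\cdot t_a\Big]\nabla\omega_a+O(\tau^{2+}),$$
where $\mathcal Q:=g(\bar u_h)-g(t_a\omega_a)-\omega_a^{2p-2}M_{t_a}v_a-\sum_bg(t_b\omega_b)$.

We claim that $|\mathcal Q|\omega_a=O(\tau^{2+})$. Let $a'$ be a point of $X_h$ nearest to $x$. Then $v_{a'}\lesssim\tau$ at $x$, and $v_{a'}=O(\tau^{1+})$ if $|x-a'|<\eta L$. Hence $\omega_{a'}^{2p-2}|v_{a'}|=O(\tau^{1+})$. If $a'=a$, the claim follows from the second inequality in \eqref{eq:taylor} and from $\omega_a\omega_b^{2p-1}\lesssim\tau^{2p}$. If $a'\neq a$, it follows from
$$\omega_a\lesssim\tau,\qquad g(\bar u_h)-g(t_{a'}\omega_{a'})=O(\tau^{1+}),\qquad\omega_a^{2p-1}|v_a|\lesssim\tau^{2p},$$
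as the other terms of $\mathcal Q$ are $\lesssim\tau^{2p-1}$.

Finally, by symmetry $-\int\omega_b^{2p-1}\nabla\omega_a$ is a multiple of $\be_{ab}$. By dominated convergence, the factor is $(1+o(1))\,\omega(a-b)\int\omega^{2p-1}\e^{-x_1}$. It is $O(\tau^{2+})$ unless $ab$ is a cable. For a cable, $g(t_b)\cdot t_a=t_a\cdot t_b+O(\tau^{1+})$ and $t_a\cdot t_b\asymp1$.
\end{proof}

\section{Fully nontrivial solutions}\label{sec:existence}

We now choose the parameters so that all $\lambda_a$ vanish.

\begin{lemma}\label{lem:faces}
There is a continuous function $\Phi$ of $(\psi,(t_a),\xi)$, with one component for each coordinate of $\xi$, such that $\Phi=0$ implies $\lambda_a=0$ for all $a\in X$, and such that at admissible points each component is positive on the corresponding upper face of $\Xi$ and negative on the lower one.
\end{lemma}

\begin{proof}
By equivariance, $\mathbf f_a\in\mathbb C$ for every $a$, $\mathbf f_{x_j}$ is real, and $\mathbf f_y,\mathbf f_{z_m}\in\R\bn$. So all the $\mathbf f_a$ are determined by a vector $\mathbf f\in\R^{n+2m+1}$.

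At an admissible point let $U_j:=F_{x_{j-1}x_j}$. Write $F_{ab}\be_{ab}=T_j\be+V_j\bn$, where $ab=x_0y$ if $j=0$, and $ab=z_{j-1}z_j$ if $j\geq1$. Up to errors $O(\tau^{2+})$, Proposition \ref{prop:forces} reads
\begin{align*}
\mathbf f_{z_m}&=2V_m\bn,&\mathbf f_{z_j}&=(T_j-T_{j+1})\be+(V_j-V_{j+1})\bn\quad(0<j<m),\\
\mathbf f_{x_n}&=-U_n+2T_1\sin\vartheta-2V_1\cos\vartheta,&\mathbf f_{x_j}&=U_{j+1}-U_j\quad(0<j<n),\\
\mathbf f_y&=-2V_0\bn,&\mathbf f_{x_0}&=U_1-2T_0\sin\vartheta+2V_0\cos\vartheta.
\end{align*}
The right-hand sides are the image, under a fixed linear map $\mathcal A$, of the $n+2m+1$ numbers
\begin{equation}\label{eq:numbers}
V_j\quad(0\leq j\leq m),\qquad T_j-T_m\quad(0\leq j<m),\qquad U_j-2T_m\sin\vartheta\quad(1\leq j\leq n).
\end{equation}
Solving the equations in the order displayed, we see that $\mathcal A$ is invertible and $\|\mathcal A^{-1}\|\leq k^C\lesssim1$. So $\mathcal A^{-1}\mathbf f$, which is defined and continuous for all values of the unknowns, equals \eqref{eq:numbers} up to $O(\tau^{2+})$ at admissible points.

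Now $V_j=\gamma_jT_j/d_j$ and, up to errors $O(\log L)$,
$$\log T_0=-d_0,\qquad\log T_j=-L-s_j\sqrt L\quad(1\leq j\leq m),\qquad\log\frac{U_j}{2\sin\vartheta}=-L-s_j'\sqrt L.$$
Recall that $s_m=0$. Hence $V_j$ has sign $\pm$ if $\gamma_j=\pm1$. For $0<j<m$, $T_j-T_m$ has sign $\mp$ if $s_j=\pm1$. Similarly, $U_j-2T_m\sin\vartheta$ has sign $\mp$ if $s_j'=\pm1$. By \eqref{eq:d0}, $d_0-L$ equals $\theta L+O(\eps^2L)$ if $L=\frac\Sigma{2\theta}$, and $-\frac12\theta L+O(\eps^2L)$ if $L=\frac{2\Sigma}\theta$. So $T_0-T_m$ has opposite signs on these two faces.

In each case the absolute value is at least $\e^{-C\eps L}\tau^2$, which exceeds the error. We take $\Phi:=\mathcal A^{-1}\mathbf f$, with the signs of its components adjusted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We use $\psi/\rho$, $(t_a)$ and $\xi$ as variables. They range over a closed convex subset of the product of $C(\rn,\R^\ell)$, with the topology of locally uniform convergence, and a Euclidean space. Let $\pi_\Xi$ be the projection onto $\Xi$. The map
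$$\big(\psi/\rho,\,(t_a),\,\xi\big)\longmapsto\Big(\rho^{-1}\pi_\rho\big(G*(\cE-R(u))\big),\ \big(\cT_h(t_a,\alpha_a)\big),\ \pi_\Xi(\xi-\Phi)\Big)$$
sends this set into itself. It is continuous, by \eqref{eq:linest} and dominated convergence. Its first component takes values in a bounded set of uniformly Lipschitz functions, so its image is relatively compact. By the Schauder--Tychonoff theorem it has a fixed point.

This point is admissible by Lemma \ref{lem:alg}. By Lemma \ref{lem:faces}, $\xi$ lies on no face of $\Xi$. Hence $\Phi=0$, and the right-hand side of \eqref{eq:proj} vanishes.

Let $v:=\sum_i|u_i|$. At each point, $\bar u_h=t_a\omega_a+o(1)$ with $a$ the nearest point of $X_h$. So $v\leq C$, and Kato's inequality yields
$$-\Delta v+v\leq C\sum_h|\bar u_h|^{2p-1}\leq\tfrac12v+C\sum_{a\in X}\omega_a^{2p-1}.$$
By the maximum principle, $v$ decays exponentially and $\int v\leq C\,\#X$. Therefore $u\in H^1(\rn)^\ell$, $u$ solves \eqref{eq:mod}, and $\|u\|^2\leq\int g(u)\cdot u\leq C\,\#X$. Clearly, also $\|u\|^2\geq c\,\#X$. As $\#X\asymp k^2$ and $k_0\leq k\leq k_0^2$, this proves $(b)$.

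Let $i\in I_h$. Then $u_i\geq c$ at the unmarked points of $X_h$. If $i\in P$ we know that $u_i\geq0$. If $i\notin P$, then $u_i\leq-c$ at the marked points. Since $u_i$ is $\Gamma$-invariant and decays, it could only be radial about the origin. But if $a\in X_h$, then $u_i=o(1)$ at the points $x$ with $|x|=|a|$ and $|x-a|=L/4$. This proves $(a)$.
\end{proof}

\begin{remark}\label{rem:sharp}
$(i)$ Strictly positive solutions need not exist, even under $(B_1)$--$(B_3)$. Let $\ell=q=2$, $\beta_{11}=\beta_{22}=1$ and $\beta_{12}=-b$. Let $u\geq0$ be a nontrivial solution, and assume that $M:=\max_i|u_i|_\infty=u_1(0)$. Then $M\geq1$, and $v(x):=M^{-1}u(b^{-1/2}M^{1-p}x)$ satisfies $0\leq v_i\leq1$ and $\Delta v_i=v_j^pv_i^{p-1}+O(v_i/b)$, with $j\neq i$. As $b\to\infty$, every local limit of $v_1$ is subharmonic and has a maximum at $0$. So $v_1\to1$ and $v_2\to0$ locally uniformly. For large $b$ we get $\Delta v_2\geq\frac12v_2^{p-1}$ in $\B_1(0)$, and comparison with a small multiple of $|x|^{2/(2-p)}$ gives $u_2(0)=0$.

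$(ii)$ Theorem \ref{thm:main1} fails for $p=2$, by a known argument \cite{S}. Let $I_1=\{1,2\}$, $I_2=\{3\}$, $\beta_{11}>\beta_{12}>\beta_{22}$ and $\beta_{13}=\beta_{23}<0$. Every solution satisfies $\int u_1u_2[(\beta_{11}-\beta_{12})u_1^2+(\beta_{12}-\beta_{22})u_2^2]=0$. By the strong maximum principle, $u_1$ and $u_2$ cannot both be positive.
\end{remark}

\section{Large energies for a system with two blocks}\label{sec:two}

Let $I_1:=\{1,2,3\}$, $I_2:=\{4,5\}$ and, for $n\in\mathbb N$,
$$(\beta_{ij}):=\left(\begin{array}{ccc|cc}
n^{-3}&1&n^{-3}&-1&-n^{-1}\\
1&n^{-3}&n^{-3}&-n^{-1}&-n^{-1}\\
n^{-3}&n^{-3}&n^{-3}&-n^{-2}&-n^{-2}\\ \hline
-1&-n^{-1}&-n^{-2}&n^{-3}&1\\
-n^{-1}&-n^{-1}&-n^{-2}&1&n^{-3}
\end{array}\right).$$
This matrix satisfies $(B_1)$ and $(B_2)$. Testing with $(1,1,0)$ and $(1,1)$ gives $\mu_1,\mu_2\leq2$. The third component can only survive where the first block is much larger than the second one, and this will force the solution to split.

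\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose that, along a sequence $n\to\infty$, there are solutions $u$ with positive components and $\|u\|^2\leq E$. We omit the index $n$ and pass to subsequences freely. Constants are now independent of $n$. We keep the notation $g$, $R$ and $W$, with $P=\{1,\ldots,5\}$, so $g_i,R_i\geq0$.
\medskip

\textsc{Step 1.} \emph{There are at least two concentration points.}

As $p$ is subcritical, the solutions are bounded in $C^{1,\gamma}(\rn)$ for $\gamma<1$. Every nonzero local limit of their translates solves the system with $n=\infty$, so its norm is at least $c$. Hence there is a finite set $X$ of mutually diverging points such that $u(\cdot+a)\to u^a\neq0$ locally for each $a\in X$, and $u\to0$ as $\dist(x,X)\to\infty$ and $n\to\infty$. Let $X_h:=\{a\in X:\bar u^a_h\neq0\}$ and $r_h:=\dist(\cdot,X_h)$.

The sum $v$ of the components of $\bar u_h$ satisfies $-\Delta v+v\leq Cv^{2p-1}$. So $\max v\geq c$ and $X_h\neq\emptyset$. Comparison gives $v\leq C\sum_{a\in X_h}\e^{-|x-a|/p}$. Since $\frac{2p-1}p>1$, convolution with $G$ improves this to
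\begin{equation}\label{eq:upper}
|\bar u_h|\leq C\omega(r_h),\qquad\text{so that}\qquad|\bar R_h|\leq C\e^{-p(r_1+r_2)+r_h}.
\end{equation}
Testing the equations with a cut-off function, and with $u_i$ times its square, we get
\begin{equation}\label{eq:cacc}
\int_{\B_1(x)}|\bar R_h|\leq C\e^{-r_h(x)},\qquad\int_{\B_1(x)}\big(|\nabla\bar u_h|^2+W\big)\leq C\e^{-2r_h(x)}.
\end{equation}

The limit system shows that $u_3^a=0$, that $u_1^au_2^a\not\equiv0$ if $a\in X_1$, and that $u_4^au_5^a\not\equiv0$ if $a\in X_2$. So, for $a\in X_h$ and $i\in I_h\smallsetminus\{3\}$,
\begin{equation}\label{eq:source}
g_i(u(\cdot+a))\geq c\quad\text{on some fixed ball.}
\end{equation}
If $X=\{a\}$, then $R_5\leq\frac Cn\omega_a^{2p-1}$, so $u_5=G*(g_5-R_5)\geq c\omega_a$. Then $\sum_j\beta_{3j}u_j^p\leq(Cn^{-3}-cn^{-2})\omega_a^p<0$, which forces $u_3=0$. Therefore $\#X\geq2$.
\medskip

\textsc{Step 2.} \emph{The tails.}

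For $a\neq b$ in $X$, let $d_{ab}:=|a-b|$ if $a$ and $b$ belong to a common $X_h$, and $d_{ab}:=p|a-b|$ otherwise. Set $L:=\min d_{ab}\to\infty$ and $\tau:=\e^{-L/2}$. Fix a large constant $K$. A pair with $d_{ab}\leq L+K\log L$ is a \emph{bond}: a \emph{cable} in the first case and a \emph{strut} in the second. An endpoint of a strut belongs to only one of the sets $X_1$, $X_2$.

For $a\in X_h$ and $i\in I_h$, let $f_{i,a}$ be equal to $g_i-R_i$ in $\B_{L/2p}(a)$ and to $0$ elsewhere, and let $u_{i,a}:=G*f_{i,a}$. In this ball $a$ is the nearest point of $X$, so $|f_{i,a}|\leq C\e^{-(2p-1)|x-a|}$. Write $G_a:=G(\cdot-a)$ and $\hat x_a:=\frac{x-a}{|x-a|}$. The asymptotic expansion of $G$ gives, for $|x-a|\geq cL$,
\begin{equation}\label{eq:far}
u_{i,a}=G_a\big[\alpha_{i,a}(\hat x_a)+O(L^{-1})\big],\qquad\nabla u_{i,a}=-u_{i,a}\hat x_a+O(L^{-1}G_a),
\end{equation}
where the functions $\alpha_{i,a}(\nu):=\int f_{i,a}(a+y)\e^{\nu\cdot y}\,dy$ are uniformly bounded and Lipschitz on the sphere. Moreover,
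\begin{equation}\label{eq:lower}
u_{i,a}\geq c\omega_a\ \text{ and }\ \alpha_{i,a}\geq c\qquad\text{if }i\in\{2,5\},\text{ or if }i\neq3\text{ and }a\notin X_1\cap X_2.
\end{equation}
Indeed, in these cases $R_i(\cdot+a)\to0$ locally uniformly. So $R_i\leq o(1)\e^{-p|x-a|}$ in $\B_{L/2p}(a)$, and \eqref{eq:source} applies.

The remainder $f_i:=g_i-R_i-\sum_{a\in X_h}f_{i,a}$ is supported where $r_h\geq L/2p$. There $g_i\leq C\tau^{(2p-1)/p}$ and $p(r_1+r_2)\geq L$. By \eqref{eq:upper} and \eqref{eq:cacc}, the integral of $|f_i|$ over any unit ball is $O(\tau)$, and $f_i=O(\tau)$ where $r_h\leq L/2+1$. Convolving with $G$ and $\nabla G$ we obtain
\begin{equation}\label{eq:one}
|u_i-u_{i,a}|+|\nabla(u_i-u_{i,a})|\leq C\tau\qquad\text{in }\B_{L/2}(a).
\end{equation}
In particular, $\alpha_{i,a}\geq-C/L$, because $u_i\geq0$.

Consider the midpoint of a cable $ab$ with $a,b\in X_h$. By the parallelogram law, its distance to the other points of $X_h$ is at least $(\frac{\sqrt3}2-o(1))L$, and its distance to the other points of $X$ is at least $(\sqrt{p^{-2}-1/4}-o(1))L$. Since $\sqrt{p^{-2}-1/4}>\frac1p-\frac12$, we have $p(r_1+r_2)\geq(1+c)L$ there. So $f_i=O(\tau^{1+\delta})$ within a distance $cL$, for some $\delta>0$. It follows that, for some small $\eta>0$,
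\begin{equation}\label{eq:twotails}
|u_i-u_{i,a}-u_{i,b}|+|\nabla(u_i-u_{i,a}-u_{i,b})|\leq L^{-1}G_a\qquad\text{in }\B_{\eta L}(\tfrac{a+b}2).
\end{equation}

\textsc{Step 3.} \emph{The balancing condition.}

We claim that there are numbers
\begin{equation}\label{eq:sizes}
F_{ab}\asymp L^{-\frac{N-1}2}\e^{-|a-b|}\ \text{ for cables},\qquad F_{ab}\asymp L^{\frac{N+1}2-p(N-1)}\e^{-p|a-b|}\ \text{ for struts},
\end{equation}
such that, with $F_*:=\max F_{ab}$, for all vectors $v_a\in\rn$ with $|v_a|\leq1$,
\begin{equation}\label{eq:balance}
\sum_{\text{struts}}F_{ab}\,\be_{ab}\cdot(v_b-v_a)-\sum_{\text{cables}}F_{ab}\,\be_{ab}\cdot(v_b-v_a)=O\Big(F_*\frac{\log L}L\Big).
\end{equation}

Let $Y_h(x)$ be the average of the $v_a$, $a\in X_h$, with weights $(1+r_h(x)-|x-a|)^+$. Let $\zeta:=\chi(r_2-r_1)$, where $\chi$ is smooth and increases from $0$ to $1$ on $[-1,1]$. Set $Y:=\zeta Y_2+(1-\zeta)Y_1$. These fields are uniformly Lipschitz. We multiply the equations of the $h$-th block by $\partial_{Y_h}\bar u_h$, integrate, and add. Using $\sum_h\bar R_h\cdot\partial_Y\bar u_h=\partial_YW$ we get
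\begin{equation}\label{eq:poh}
\sum_{h=1}^2\int S_h:DY_h+\int\cI=0,
\end{equation}
where
\begin{align*}
S_h&:=\sum_{i\in I_h}\nabla u_i\otimes\nabla u_i-\Big(\tfrac12|\nabla\bar u_h|^2+\tfrac12|\bar u_h|^2-\tfrac1{2p}g(\bar u_h)\cdot\bar u_h\Big)\mathrm{Id},\\
\cI&:=\zeta\,\bar R_1\cdot\partial_{Y_1-Y_2}\bar u_1+(1-\zeta)\,\bar R_2\cdot\partial_{Y_2-Y_1}\bar u_2-W\,\mathrm{div}\,Y.
\end{align*}

We first localize these integrals. Terms of size $O(L^{N-K}\e^{-L})$ are called negligible. For $K$ large, they are absorbed by the right-hand side of \eqref{eq:balance}.

If $DY_h(x)\neq0$, two points of $X_h$ lie within distance $r_h+1$ of $x$. So $2r_h\geq L+K\log L-2$, unless $x$ lies in one of the balls in \eqref{eq:twotails}. By \eqref{eq:upper} and \eqref{eq:cacc}, the integral of $S_h:DY_h$ outside these balls is negligible.

Interior estimates give $|\nabla\bar u_h|\leq C\omega(r_h)$ where $r_h\leq\min\{r_1,r_2\}+1$. Hence $|\cI|\leq C\omega_a^p\omega_b^p$, where $a\in X_1$ and $b\in X_2$ are nearest to $x$. We distinguish four regions.
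\begin{itemize}
\item Where $a=b$, we have $\cI=0$ if $r_1<L/2-1$, and the rest is negligible.
\item Where $a\neq b$ and $ab$ is not a strut, $p|a-b|\geq L+K\log L$, so the integral is negligible.
\item Let $ab$ be a strut and $r_2\geq L/2+K\log L$. The part where $r_1\geq L/2p$ is negligible. Where $r_1<L/2p$, \eqref{eq:lower} and \eqref{eq:one} give $R_i|\nabla u_i|\leq CR_iu_i$ for $i=1,2$, and $R_3|\nabla u_3|\leq Cn^{-2}(u_4^p+u_5^p)\omega_a^p\leq CR_1u_1$. So $|\cI|\leq CW$, and the integral is negligible by \eqref{eq:cacc}. The case $r_1\geq L/2+K\log L$ is similar.
\item Where $ab$ is a strut and $|\max\{r_1,r_2\}-L/2|\leq K\log L$, the integral of $\omega_a^p\omega_b^p$ is at most $C(\log L)L^{\frac{N-1}2-p(N-1)}\e^{-p|a-b|}$. This is allowed in \eqref{eq:balance}.
\end{itemize}
So, for $\cI$, only the lenses $\{|x-a|,|x-b|\leq L/2-K\log L\}$ of the struts remain.

In the lens of a strut, $Y_1=v_a$ and $Y_2=v_b$. Set $H:=G_a^pG_b^p$. By \eqref{eq:far} and \eqref{eq:one}, $\cI=\mathbf h\cdot(v_b-v_a)$ with
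$$\mathbf h=W\big[(p\zeta+\chi')\hat x_a-(p(1-\zeta)+\chi')\hat x_b\big]+O(L^{-1}H),$$
$$W=\frac Hp\sum_{i\in I_1,\,j\in I_2}|\beta_{ij}||\alpha_{i,a}(\hat x_a)|^p|\alpha_{j,b}(\hat x_b)|^p+O(L^{-1}H).$$
As $\beta_{14}=-1$, \eqref{eq:lower} shows that $\mathbf h\cdot\be_{ab}\asymp H$.

In the ball of a cable, $Y_h=v_a+\phi(|x-a|-|x-b|)(v_b-v_a)$, where $\phi$ increases from $0$ to $1$ on $[-1,1]$. So $S_h:DY_h=\mathbf h\cdot(v_b-v_a)$ with $\mathbf h=\phi'S_h(\hat x_a-\hat x_b)$. Here we set $H:=\phi'G_aG_b$, and note that $G_a\asymp G_b$ where $\phi'\neq0$. Let $z$ denote the component of $x-a$ orthogonal to $\be_{ab}$. From \eqref{eq:far} and \eqref{eq:twotails},
$$\mathbf h\cdot\be_{ab}=-H\Big[4\sum_{i\in I_h}\alpha_{i,a}(\be_{ab})\,\alpha_{i,b}(-\be_{ab})+O\Big(\frac{1+|z|}L\Big)\Big].$$
The sum is at least $c$, by \eqref{eq:lower} and because $\alpha_{i,a},\alpha_{i,b}\geq-C/L$.

In both cases $|x-a|+|x-b|-|a-b|\asymp|z|^2/L$ in the region of integration. So $\int H$ has the size stated in \eqref{eq:sizes}, and $\int H|z|^2\leq CL\int H$. In both cases, too,
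$$\mathbf h=H\big[c_a\hat x_a+c_b\hat x_b+O(L^{-1})\big],$$
with bounded scalar functions $c_a,c_b$. Replacing $\alpha_{i,a}(\hat x_a)$ by $\alpha_{i,a}(\be_{ab})$ and $\alpha_{i,b}(\hat x_b)$ by $\alpha_{i,b}(-\be_{ab})$ changes $c_a$ and $c_b$ by $O(|z|/L)$ and makes them even in $z$. The region and $H$ are even in $z$, while the components of $\hat x_a$ and $\hat x_b$ orthogonal to $\be_{ab}$ are odd and $O(|z|/L)$. Hence the component of $\int\mathbf h$ orthogonal to $\be_{ab}$ is $O(L^{-1}\int H)$.

We define $F_{ab}:=|\int\mathbf h\cdot\be_{ab}|$, adding the two contributions if $a,b\in X_1\cap X_2$. Then \eqref{eq:poh} yields \eqref{eq:balance}.
\medskip

\textsc{Step 4.} \emph{The contradiction.}

Define $L'$ by $F_*=L^{-\frac{N-1}2}\e^{-L'}$, so that $L'=L+O(\log L)$. Set $\varsigma:=(\log L)/L'$ and $\kappa:=N-p(N-1)$. By assumption, $\kappa\neq0$. Let $\mathbf x$ be the configuration $(a/L')_{a\in X}$, with each connected component of the graph of bonds translated so as to stay bounded. For a bond $e$, let $l_e(\mathbf x)$ be its length in $\mathbf x$, and let $f_e:=F_e/F_*$. Put $l_e^*:=1$ for cables and $l_e^*:=(1+\kappa\varsigma)/p$ for struts.

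By \eqref{eq:sizes}, $|l_e-l_e^*|\leq C(1+|\log f_e|)/L$. So $f_e|l_e-l_e^*|\leq C/L=o(\varsigma)$. Together with \eqref{eq:balance}, this shows that, for some $s\to0$,
\begin{equation}\label{eq:semialg}
\varsigma>0,\qquad f_e\geq0,\qquad\max_ef_e=1,\qquad f_e|l_e-l_e^*|\leq s\varsigma,\qquad\Big|\sum_e\pm f_e\nabla l_e(\mathbf x)\Big|\leq C\varsigma,
\end{equation}
with the sign $+$ for struts and $-$ for cables.

These conditions define a semialgebraic set of points $(\mathbf x,(f_e),\varsigma,s)$. Its closure contains a point where $\varsigma=s=0$ and $l_e=l_e^*$ for every $e$. The curve selection lemma \cite[Proposition 8.1.13]{BCR} states that any point in the closure of a semialgebraic set is the value at $t=0$ of a real analytic curve which lies in the set for $t>0$. Take such a curve, and let $j\geq1$ be the order of vanishing of $\varsigma(t)$ at $0$.

Then $f_e(l_e-l_e^*)=O(t^{j+1})$. As both factors are analytic, $f_e(l_e-l_e^*)'=O(t^j)$. Multiplying the last condition in \eqref{eq:semialg} by $\mathbf x'(t)$ gives $\sum\pm f_el_e'=O(t^j)$. Therefore
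$$\frac\kappa p\,\varsigma'(t)\sum_{\text{struts}}f_e(t)=O(t^j).$$
Since $\varsigma'$ vanishes to order exactly $j-1$, we get $f_e(0)=0$ for every strut. Now we multiply the last condition in \eqref{eq:semialg}, at $t=0$, by $\mathbf x(0)$. As $\nabla l_e\cdot\mathbf x=l_e$, we obtain $\sum_{\text{cables}}f_e(0)=0$. This contradicts $\max_ef_e=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} F. Angeles, M. Clapp, A. Saldaña: Exponential decay of the solutions to nonlinear Schrödinger systems. arXiv:2301.11245.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real Algebraic Geometry}. Springer, Berlin, 1998.

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai: Spectra of linearized operators for NLS solitary waves. SIAM J. Math. Anal. 39 (2007), 1070--1111.

\bibitem{CP} M. Clapp, A. Pistoia: Fully nontrivial solutions to elliptic systems with mixed couplings. arXiv:2106.01637.

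\bibitem{CS} M. Clapp, M. Soares: Energy estimates for seminodal solutions to an elliptic system with mixed couplings. arXiv:2207.00498.

\bibitem{EFPV} P. Esposito, P. Figueroa, A. Pistoia, G. Vaira: Entire solutions to a strongly competitive nonlinear Schrödinger system. arXiv:2602.13753.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg: Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$. Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{GZ} Q. Guo, C. Zhang: Segregated solutions for nonlinear Schrödinger systems with sublinear coupling terms. arXiv:2511.06671.

\bibitem{K} M. K. Kwong: Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LW} T.-C. Lin, J. Wei: Ground state of $N$ coupled nonlinear Schrödinger equations in $\R^n$, $n\leq3$. Comm. Math. Phys. 255 (2005), 629--653.

\bibitem{MPW} M. Musso, F. Pacard, J. Wei: Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schrödinger equation. J. Eur. Math. Soc. 14 (2012), 1923--1953.

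\bibitem{S} B. Sirakov: Least energy solitary waves for a system of nonlinear Schrödinger equations in $\R^n$. Comm. Math. Phys. 271 (2007), 199--221.

\bibitem{ST} N. Soave, H. Tavares: New existence and symmetry results for least energy positive solutions of Schrödinger systems with mixed competition and cooperation terms. J. Differential Equations 261 (2016), 505--537.

\bibitem{TVY} H. Tavares, G. Verzini, J. Yu: On the emergence of dead cores in elliptic systems with sublinear competitive interactions. arXiv:2607.25943.

\bibitem{WY} J. Wei, S. Yan: Infinitely many positive solutions for the nonlinear Schrödinger equations in $\R^N$. Calc. Var. Partial Differential Equations 37 (2010), 423--439.

\end{thebibliography}

\end{document}
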